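\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bu}{\bm{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pa}{\Phi_{\mathrm{a}}}
\DeclareMathOperator{\var}{var}

\title{Agent-wise weights for coarse bifurcation analysis of stochastic
agent-based models: noise that does not grow with the population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equation-free computations for stochastic models of $N$ interacting
agents. Avitabile, Hoyle and Samaey obtain coarse Jacobian-vector products by
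giving a weight to each of $M$ realizations. We prove that, for their lock-in
model, such weights incur a mean-square error of order at least $N/M$. We then
give a separate weight to each agent and obtain unbiased products with
mean-square error $\mathcal{O}(1/M)$, uniformly in $N$ for a fixed time horizon.
The result holds on arbitrary networks of bounded influence, for discrete or
continuous agents with memory and random parameters. For a class containing the
logit choice models, we extend the weights to finite perturbations of all $N$
coarse variables. They are then positive and bounded, and they define an unbiased
polynomial coarse time-stepper on a box whose width is independent of $N$. One
batch of $\mathcal{O}(\log N)$ realizations supports a complete, quadratically
convergent Newton solve. For the lock-in model with all-to-all coupling, a
variant with linear cost reduces the mean-square error by a factor of order
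$N^2$.
\end{abstract}

\section{Introduction}

Collective states of a population, such as consensus or the dominance of one
product in a market, are often studied with agent-based models (ABMs). Direct
simulation reveals the stable states of such a model, but the transitions between
them are organised by unstable ones. Equation-free methods \cite{Kev} compute
both kinds. They lift a macroscopic state to an ensemble of microscopic states,
evolve the ensemble for a time $T$, and average. Fixed points of this
\emph{coarse time-stepper} are found with a Newton--Krylov solver, which requires
derivatives of a function known only through Monte Carlo samples.

Avitabile, Hoyle and Samaey \cite{AHS} addressed this difficulty for a model of
consumer lock-in. They represent a perturbation of the macroscopic state by
changing the weights of $M$ fixed realizations, so that the variance of a
Jacobian-vector product stays bounded as the finite-difference step tends to
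zero. In their experiments $M$ has to grow in proportion to the number $N$ of
agents. They leave open a rigorous analysis of weighted operators and the
extension to real-valued microscopic variables. Later work includes a convergence
theory for Newton's method with Monte Carlo residuals \cite{WCK}, continuation
based on local linear fits \cite{Wil}, and time-steppers acting on cumulative
distribution functions \cite{Van}.

The differentiation of stochastic simulators has also been studied in its own
right. The likelihood-ratio method \cite{Gly} and stochastic automatic
differentiation \cite{Ary} are unbiased, but they reweight or resimulate the
population as a whole; see \cite{Que} for gradient estimators in ABMs. Karaca
\cite{Kar} has recently proposed per-particle estimators, one of them in
likelihood-ratio form, for agents coupled through a shared field. These
linearise the response of the other agents, so they are biased at finite $N$, and
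they do not apply to contact networks. Local importance weights are known in
filtering \cite{RvH}, where independence of the dimension is also paid for with a
bias.

The closest precedents for our first-order construction concern layered networks
of stochastic binary neurons. Shekhovtsov, Yanush and Flach \cite{SYF} propagate
the effect of flipping one unit by linearising a difference of products. Chung
\cite{Chu} obtains an unbiased gradient for logistic units from the likelihood
ratio for changing the output of a single unit, and reports experiments in which
it scales well with the network size. We borrow the idea of such one-unit
likelihood ratios. To our knowledge, the bounds uniform in $N$, the treatment of
general agents with memory, and the exact weights for finite perturbations given
below are new.

Our first contribution is to remove the factor $N$ from the noise. We show that
the method of \cite{AHS} has mean-square error of order at least $N/M$, whichever
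objective function selects its weights (Proposition~\ref{prop:lower}). From the
same unperturbed realizations we compute one weight per agent, and obtain
unbiased Jacobian-vector products with error $\mathcal{O}(1/M)$ in the same norms
(Theorem~\ref{thm:jv}). This covers real-valued agents and needs no smoothness of
the interaction rules. For all-to-all lock-in we give a simplified estimator with
explicit constants, and a variant which gains a second factor $N$
(Theorem~\ref{thm:lockin}).

Our second contribution goes beyond first derivatives. If every coarse variable
moves by a fixed amount, the old and new laws of the population become nearly
singular as $N\to\infty$, and nonnegative weights on realizations need
exponentially many samples. We nevertheless construct agent-wise weights in
$[1/3,5/3]$ which reproduce the new law of each agent exactly
(Theorem~\ref{thm:finite}). They give unbiased derivatives of every order, and a
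Newton solve from $\mathcal{O}(\log N)$ realizations (Theorem~\ref{thm:newton}).

These gains have a price. We need the agents' transition probabilities, whereas
\cite{AHS} uses the evolution as a black box, and we exclude the deterministic
limit of the lock-in model. Our general constants are exponential in $T$. The
results are analytical, and we report no simulations.

Section~\ref{sec:model} introduces the models and Section~\ref{sec:lower} proves
the lower bound. The new weights are constructed in Section~\ref{sec:method},
and the resulting solver is analysed in Section~\ref{sec:conv}.
Section~\ref{sec:lockin} treats all-to-all lock-in and
Section~\ref{sec:concl} concludes.

\section{A class of ABMs}\label{sec:model}

\subsection{Model description}

Agent $n\in\{1,\dots,N\}$ starts with random data $X_n^0$, comprising its initial
state and its private parameters. These data are independent across agents. At
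each time $t=1,\dots,T$ the agent draws an outcome $X_n^t$ in a standard Borel
space. Let $\F_t$ be generated by all variables up to time $t$. Given $\F_{t-1}$,
the outcomes $X_1^t,\dots,X_N^t$ are independent, with densities
$\pi_n^t(y\mid X^0,\dots,X^{t-1})$ with respect to a $\sigma$-finite measure
$dy$. We call $X_n=(X_n^0,\dots,X_n^T)$ the \emph{history} of agent $n$.

In the lock-in model of \cite{AHS}, $X_n^0=(u_n(0),q_n,\lambda_n)$ and
$X_n^t=u_n(t)\in\{0,1\}$. The preference $q_n\in[-1,1]$ and the coupling
$\lambda_n\in[0,1]$ are independent of $u_n(0)$, and their law may depend on $n$.
With $\sigma(x)=1/(1+e^{-x})$ and $0<\beta<\infty$, the agent buys product $1$
with probability
\begin{equation}\label{eq:lockin}
 p_n(\rho)=\sigma\big(2\beta[(1-\lambda_n)q_n+\lambda_n(2\rho-1)]\big),
\end{equation}
where $\rho$ is the mean purchase in its neighbourhood at the previous step.

\subsection{Macroscopic description}

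The coarse variable $U_n$ determines the law of $X_n^0$. Given observables
$\psi_n$ with values in $[0,1]$, the exact coarse time-stepper is
\[
 \Phi_n(\bU)=\E_{\bU}[\psi_n(X_n)],\qquad n=1,\dots,N.
\]
We fix a base point $\bU$ and write $\E=\E_{\bU}$. We take the lifting to be
affine: the law of $X_n^0$ at $U_n+V_n$ has density $1+V_ns_n$ with respect to
its law at $U_n$, where $s_n=s_n(X_n^0)$ has mean zero and finite variance. Hence
\begin{equation}\label{eq:lr}
 \Phi_n(\bU+\bV)=\E\Big[\psi_n(X_n)\prod_k(1+V_ks_k)\Big],\qquad
 (D\Phi(\bU)\bV)_n=\E\Big[\psi_n(X_n)\sum_kV_ks_k\Big].
\end{equation}
Perturbations are measured by $\|\bV\|_{\bU}^2=\sum_kV_k^2\,\E[s_k^2]$. For the
Bernoulli lifting of \cite{AHS}, with $\bU\in(0,1)^N$,
\[
 \psi_n=u_n(T),\qquad s_n=\frac{u_n(0)-U_n}{U_n(1-U_n)},\qquad
 \|\bV\|_{\bU}^2=\sum_k\frac{V_k^2}{U_k(1-U_k)}.
\]

\subsection{Influence between agents}

Fix a deterministic reference history for each agent, for instance one in which
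it always buys product $0$. For $k\ne n$, let $\theta_k\pi_n^t$ be the density
obtained by substituting this reference for the history of $k$. For sets $B$ and
$C$ of agents put
\[
 \theta_C=\prod_{k\in C}\theta_k,\qquad
 \Delta_B=\prod_{k\in B}(I-\theta_k),\qquad
 r_{nk}^t=\frac{\theta_k\pi_n^t}{\pi_n^t},\qquad r_{nn}^t=1.
\]
All ratios of densities are evaluated along the simulated trajectory. We assume
that each modified density that we use vanishes wherever $\pi_n^t$ does.

Let $A=(a_{nk})$ be a deterministic nonnegative matrix with zero diagonal, and
let $L>0$. We consider two hypotheses, required for all agents and times.
\begin{enumerate}
\item[(H1)] $\|A\|_2\le L$, and $\E[(r_{nk}^t-1)^2\mid\F_{t-1}]\le a_{nk}^2$.
\item[(H2)] The row and column sums of $A$ are at most $L$, and for disjoint sets
$B,C$ not containing $n$,
\[
 \left|\frac{\Delta_B\theta_C\pi_n^t}{\pi_n^t}\right|
 \le |B|!\prod_{k\in B}a_{nk}\prod_{k\in C}e^{a_{nk}}.
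\]
\end{enumerate}
Since $\|A\|_2^2\le\|A\|_1\|A\|_\infty$, (H2) implies (H1). We do not require $L$
to be small, so unstable states and bifurcations are allowed. We let $d\ge1$
bound the number of nonzero entries in a column of $A$.

\begin{lem}\label{lem:logit}
Consider binary agents with
\[
 \Pr(u_n(t)=1\mid\F_{t-1})=\sigma\Big(h_n+\sum_{k\ne n}b_{nk}u_k(t-1)\Big),
\]
where $h_n$ and $b_{nk}$ may depend on the past of agent $n$, and
$|b_{nk}|\le\bar b_{nk}$ for constants $\bar b_{nk}$. With the reference
$u_k\equiv0$, the inequality in \textup{(H2)} holds for
$a_{nk}=\bar b_{nk}e^{\bar b_{nk}}$.
\end{lem}

\begin{proof}
We have
$(\sigma^i(1-\sigma)^j)'=i\sigma^i(1-\sigma)^{j+1}-j\sigma^{i+1}(1-\sigma)^j$.
By induction, $\sigma^{(m)}$ is a combination of terms $\sigma^i(1-\sigma)^j$
with $i\ge1$ and $i+j=m+1$, whose coefficients have absolute sum at most $m!$.
Thus $|\sigma^{(m)}|\le m!\,\sigma$. In particular
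$\sigma(x+y)\le e^{|y|}\sigma(x)$.

The probability of the observed choice is $\sigma(x)$, where $x$ is plus or minus
the argument in the statement. Therefore $\Delta_B\theta_C\pi_n^t$ is, up to
sign, the integral of $\sigma^{(|B|)}$ over a box with sides at most
$\bar b_{nk}$, $k\in B$. The argument of the integrand stays within
$\sum_{k\in B\cup C}\bar b_{nk}$ of $x$, and the two inequalities give the claim.
\end{proof}

Suppose that each neighbourhood in the lock-in model has $d$ members and that
each agent belongs to $d$ neighbourhoods. Then (H2) holds with
$L=4\beta e^{4\beta/d}$, which is bounded independently of $N$. This includes
periodic nearest-neighbour lattices and all-to-all coupling.

\begin{rem}[Other models]
Suppose that $X_n^t$ is Gaussian with variance $\varsigma^2$ and that $\theta_k$
changes its mean by at most $\bar b_{nk}$. Then the moment bound in (H1) holds
with $a_{nk}^2=\exp(\bar b_{nk}^2/\varsigma^2)-1$. The mean may be discontinuous,
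as in bounded-confidence opinion models.

Consider also an epidemic on a contact network of bounded degree, in which each
infectious contact transmits with probability $b<1$. Removing one such contact
lowers an infection probability $p\ge b$ by $b(1-p)/(1-b)$. The moment in (H1) is
the square of this change divided by $p(1-p)$, so we may take
$a_{nk}^2=b/(1-b)$ on the edges.
\end{rem}

\section{Weights attached to realizations}\label{sec:lower}

Consider $M$ independent realizations $\bu^m$ of the lock-in model, lifted at
$\bU$. In \cite{AHS}, two sets of normalised weights are computed from the
initial states, reproducing $\bU$ and $\bU+\eps\bV$ exactly. The difference
quotient of the two weighted averages at time $T$ has the form
\begin{equation}\label{eq:old}
 \bm Q=\sum_mc_m\bu^m(T),\qquad\text{where}\qquad
 \sum_mc_m=0,\quad \sum_mc_m\bu^m(0)=\bV.
\end{equation}
Artificial realizations are added if some agent has the same initial state in all
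realizations, or if two agents agree in all of them. For
$\bU\in[\eta,1-\eta]^N$ this has probability at most $2N^2(1-\eta)^M$. That is
exponentially small in the relevant range, since solving the constraints for
every $\bV$ requires $M>N$.

\begin{prop}\label{prop:lower}
Let $T\ge1$. Suppose that an estimator $\bm Q$ satisfies \eqref{eq:old} on an
event $\mathcal E$, where $\mathcal E$ and the real coefficients $c_m$ are
determined by the states $\bu^1(0),\dots,\bu^M(0)$. Then
\[
 \E\|\bm Q-D\Phi(\bU)\bV\|_2^2\ \ge\
 v\,\Pr(\mathcal E)^2\,\frac NM\,\|\bV\|_{\bU}^2,
\]
where
$v=\min_{\bu}N^{-1}\sum_n\var[u_n(T)\mid\bu(0)=\bu]\ge\sigma'(2\beta)>0$.

Moreover, for $\delta>0$, nonnegative normalised weights on these $M$
realizations that reproduce $\bU+\delta\bm1$ exist with probability at most
$Me^{-2N\delta^2}$.
\end{prop}

\begin{proof}
The probabilities \eqref{eq:lockin} lie in $[\sigma(-2\beta),\sigma(2\beta)]$,
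which gives the bound on $v$. Set $c_m=0$ outside $\mathcal E$. Given the initial
states, the realizations are independent. The conditional variance of $\bm Q$
therefore shows that the error is at least $vN\,\E\sum_mc_m^2$.

Let $\xi^m=\sum_kV_ks_k^m$, so that $\E[(\xi^m)^2]=\|\bV\|_{\bU}^2$. On
$\mathcal E$ the constraints give $\sum_mc_m\xi^m=\|\bV\|_{\bU}^2$. By the
Cauchy--Schwarz inequality,
\[
 \Pr(\mathcal E)^2\|\bV\|_{\bU}^4
 =\Big(\E\sum_mc_m\xi^m\Big)^2\le M\|\bV\|_{\bU}^2\;\E\sum_mc_m^2 ,
\]
which proves the first assertion. For the second, some realization must have
initial mean purchase at least $N^{-1}\sum_nU_n+\delta$. Apply Hoeffding's
inequality \cite{Hoe63} and a union bound.
\end{proof}

Changing the norm in the optimisation problem for the weights, a possibility
raised in \cite{AHS}, thus cannot remove the factor $N$.

\section{Equation-free method with agent-wise weights}\label{sec:method}

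\subsection{Principle}

We say that an integrable $\F_t$-measurable variable $w$ is \emph{centred at $k$
at time $t$} if $\E[wf]=0$ for every bounded function $f$ of the histories, up to
time $t$, of the agents other than $k$. A term centred at $k\ne n$ at time $T$
contributes only noise to an average of $\psi_n(X_n)$, and may be discarded.

The variable $s_k$ is centred at $k$ at time $0$. It loses this property once
other agents have reacted to $k$. We restore the property by splitting the weight
of $k$ at each step and handing shares of it to those agents.

Let $S$ be a nonempty set of agents and let $\tau:S\to\{1,\dots,N\}$ be any map.
We think of $\tau(k)$ as the recipient of a share from $k$, with $\tau(k)=k$ for
the share that $k$ keeps. Define
\begin{equation}\label{eq:g}
\begin{gathered}
 B_j=\{k\in S\setminus\{j\}:\tau(k)=j\},\qquad
 C_j=\{k\in S\setminus\{j\}:\tau(k)=k\text{ or }\tau(k)>j\},\\
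 g_\tau^t=\prod_{j=1}^N\frac{\Delta_{B_j}\theta_{C_j}\pi_j^t}{\pi_j^t}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:transfer}
For every $S$ we have $\sum_\tau g_\tau^t=1$. If $w$ is centred at every $k\in S$
at time $t-1$, then $wg_\tau^t$ is centred at every $n\in\tau(S)$ at time $t$.
\end{lem}

\begin{proof}
Let $\theta_k^{(j)}$ denote $\theta_k$ acting on the $j$th factor of
$\pi_1^t\otimes\dots\otimes\pi_N^t$. These operators commute, and telescoping
gives
\[
 I=\prod_{j\ne k}\theta_k^{(j)}
 +\sum_{n\ne k}\big(I-\theta_k^{(n)}\big)\prod_{j<n,\ j\ne k}\theta_k^{(j)}.
\]
Label the first term by $\tau(k)=k$ and the others by $\tau(k)=n$. Multiply these
identities over $k\in S$, apply the result to the product of the densities, and
divide by that product. This gives $\sum_\tau g_\tau^t=1$.

The variable $wg_\tau^t$ is integrable, because
$\E[|g_\tau^t|\mid\F_{t-1}]\le2^{|S|}$. Let $n\in\tau(S)$, and let $f$ be a
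bounded function of the histories up to time $t$ of the other agents. Then
\begin{equation}\label{eq:int}
 \E[g_\tau^tf\mid\F_{t-1}]
 =\int f\,\prod_j(\Delta_{B_j}\theta_{C_j}\pi_j^t)(y_j)\,dy_1\cdots dy_N,
\end{equation}
and $f$ does not depend on $y_n$. If $B_n\ne\emptyset$, the $n$th factor
integrates to zero, since it is a combination of probability densities whose
coefficients sum to zero.

If $B_n=\emptyset$, then $n\in S$ and $\tau(n)=n$. The $n$th factor integrates to
one. Every other factor has $n\in C_j$, so it does not depend on the history of
$n$. Thus \eqref{eq:int} is a bounded function of the other agents' histories up
to time $t-1$, and its product with $w$ has mean zero.
\end{proof}

\subsection{Jacobian-vector products}

For $S=\{k\}$ and $\tau(k)=n$, the factors \eqref{eq:g} form a matrix $G^t$ with
entries
\[
 g_{kk}^t=\prod_jr_{jk}^t,\qquad
 g_{nk}^t=(1-r_{nk}^t)\prod_{j<n}r_{jk}^t\quad(n\ne k).
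\]
Along each realization we compute
\begin{equation}\label{eq:w}
 w_k(0)=V_ks_k,\qquad \bm w(t)=G^t\bm w(t-1),
\end{equation}
and from $M$ independent realizations we form
\begin{equation}\label{eq:J}
 (\hat J\bV)_n=\frac1M\sum_{m=1}^Mw_n^m(T)\,\psi_n(X_n^m).
\end{equation}
For a fixed sample this is exactly linear in $\bV$, as a Krylov solver requires.
Each column of $G^t$ is obtained from one running product. Applying $\hat J$ or
its transpose therefore takes $\mathcal O(TNd)$ density evaluations and
arithmetic operations per realization. On a regular network this is proportional
to the number of interactions in the simulation.

\begin{thm}\label{thm:jv}
Assume \textup{(H1)} and let $\kappa=\max_k\sum_ja_{jk}^2\le L^2$. For all $N$,
$M$ and $\bV$,
\[
 \E[\hat J]=D\Phi(\bU),\qquad
 \E\|\hat J\bV-D\Phi(\bU)\bV\|_2^2
 \le\frac{[(1+L^2)e^\kappa]^T}{M}\,\|\bV\|_{\bU}^2 .
\]
\end{thm}

\begin{proof}
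By Lemma~\ref{lem:transfer} and induction, $\sum_kw_k(t)=\sum_kV_ks_k$, and
$w_k(t)$ is centred at $k$ at time $t$. Hence \eqref{eq:lr} gives
\[
 (D\Phi(\bU)\bV)_n=\sum_k\E[\psi_n(X_n)w_k(T)]=\E[\psi_n(X_n)w_n(T)].
\]
Given $\F_{t-1}$, the ratios $r_{1k}^t,\dots,r_{Nk}^t$ are independent, with mean
one and second moments at most $1+a_{jk}^2$. Therefore
\[
 \E[(g_{kk}^t)^2\mid\F_{t-1}]\le e^\kappa,\qquad
 \E[(g_{nk}^t)^2\mid\F_{t-1}]\le e^\kappa a_{nk}^2\quad(n\ne k).
\]
Write $w_n(t)=g_{nn}^tw_n(t-1)+\sum_{k\ne n}g_{nk}^tw_k(t-1)$. The first term
does not involve $X_n^t$, whereas the sum averages to zero over $X_n^t$. The two
are thus orthogonal. With $\omega_n(t)=(\E[w_n(t)^2])^{1/2}$, Minkowski's
inequality yields
\[
 \omega_n(t)^2\le e^\kappa\Big[\omega_n(t-1)^2
 +\Big(\sum_ka_{nk}\omega_k(t-1)\Big)^2\Big].
\]
Summing over $n$ gives
$\|\bm\omega(t)\|_2^2\le e^\kappa(1+L^2)\|\bm\omega(t-1)\|_2^2$. Finally,
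$\|\bm\omega(0)\|_2=\|\bV\|_{\bU}$, and the mean-square error of \eqref{eq:J} is
at most $\|\bm\omega(T)\|_2^2/M$.
\end{proof}

\begin{rem}[General liftings]
The proof uses only the second identity in \eqref{eq:lr}. It applies to any
product lifting for which this identity holds, with $s_k$ the derivative of the
logarithm of the $k$th density. Gaussian liftings are an example.
\end{rem}

\subsection{Lifting and restriction for finite perturbations}

We now assume (H2) and $|s_k|\le\bar s$ for some $\bar s\ge1$. For the Bernoulli
lifting on $[\eta,1-\eta]^N$ we may take $\bar s=1/\eta$. Set
\begin{equation}\label{eq:delta}
 K=(1+L)e^L,\qquad \delta=\frac1{4\bar sK^T}.
\end{equation}

A \emph{genealogy} $\bm\tau$ of agent $n$ consists of sets of agents
$S_0,\dots,S_T$, with $S_T=\{n\}$, and of surjections $\tau_t:S_{t-1}\to S_t$.
We write $g_{\bm\tau}=\prod_tg_{\tau_t}^t$. The next lemma carries the Hoeffding
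decomposition \cite{Hoe48} of the initial likelihood ratio forward in time.

\begin{lem}\label{lem:expansion}
For $\|\bV\|_\infty\le\delta$ and every bounded function $f$ of the history of
$n$,
\begin{equation}\label{eq:expansion}
 \E_{\bU+\bV}[f(X_n)]
 =\E\Big[f(X_n)\Big(1+\sum_{\bm\tau}g_{\bm\tau}\prod_{k\in S_0}V_ks_k\Big)\Big],
\end{equation}
where the sum runs over the genealogies of $n$. The terms with $|S_0|=1$ add up
to $w_n(T)$.
\end{lem}

\begin{proof}
Expand $\prod_k(1+V_ks_k)=1+\sum_{S_0\ne\emptyset}\prod_{k\in S_0}V_ks_k$. By
independence, the term indexed by $S_0$ is centred at each member of $S_0$ at
time $0$. Apply Lemma~\ref{lem:transfer} for $t=1,\dots,T$, putting
$S_t=\tau_t(S_{t-1})$. This splits the term into finitely many terms, each
centred at every member of its final set $S_T\ne\emptyset$. If $S_T\ne\{n\}$,
then $S_T$ contains some $k\ne n$, and the product of that term with $f(X_n)$ has
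mean zero. The last assertion follows by multiplying out the matrices in
\eqref{eq:w}.
\end{proof}

The sum in \eqref{eq:expansion} has exponentially many terms. We sample one of
them with a branching process, a device familiar from probabilistic
representations of nonlinear equations \cite{LS}. By (H2) and the bound on the
column sums of $A$,
\begin{equation}\label{eq:gbar}
 |g_\tau^t|\le\bar g_\tau:=e^{L|S|}\prod_j\Big(|B_j|!\prod_{k\in B_j}a_{jk}\Big).
\end{equation}
We put $\bar g_{\bm\tau}=\prod_t\bar g_{\tau_t}$ and adapt the sampling
probabilities to this majorant. Let
\[
 \phi(z)=\frac{1+e^Lz}{1-Le^Lz}-1,\qquad\text{so that}\qquad
 \frac1{\phi(z)}=\frac1{Kz}-\frac L{1+L}.
\]
Since $\sum_{i\ge0}K^{-i}\le(1+L)/L$, the iterates of $\phi$ satisfy
\begin{equation}\label{eq:iter}
 0<\frac1{K^tz}-1\le\frac1{\phi^{\circ t}(z)}\le\frac1{K^tz},
 \qquad 0<z<K^{-T},\quad 0\le t\le T.
\end{equation}
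In particular, the denominator of $\phi$ is positive at each of these steps. Put
$z_0=K^{-T}/4=\bar s\delta$ and $z_t=\phi(z_{t-1})$. Then $1/4\le z_T\le1/3$.

Independently of the simulation, start from $S_T=\{n\}$ and carry out the
following steps for $t=T,\dots,1$, with $x=e^Lz_{t-1}$.
\begin{enumerate}
\item Each $j\in S_t$ independently draws a pair $(i,\ell)\ne(0,0)$, with
$i\in\{0,1\}$ and $\ell\in\{0,1,2,\dots\}$, with probability $x^i(Lx)^\ell/z_t$.
These probabilities sum to one by the definition of $\phi$.
\item Agent $j$ names itself if $i=1$. It also makes $\ell$ independent draws,
each naming $k$ with probability $a_{jk}/L$ and failing with the remaining
probability.
\item If a draw fails, or some agent is named twice in this generation, we abort.
Otherwise $S_{t-1}$ is the set of named agents, and $\tau_t(k)$ is the agent that
named $k$.
\end{enumerate}
If the procedure aborts, or if $|S_0|=1$, we put $R_n=0$. Otherwise we put
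\begin{equation}\label{eq:R}
 R_n(\bV)=z_T\,\frac{g_{\bm\tau}}{\bar g_{\bm\tau}}
 \prod_{k\in S_0}\frac{V_ks_k}{z_0}.
\end{equation}
The weight of agent $n$ and the weighted coarse time-stepper are
\begin{equation}\label{eq:W}
 W_n(\bV)=1+w_n(T)+R_n(\bV),\qquad
 \hat\Phi_n(\bU+\bV)=\frac1M\sum_{m=1}^MW_n^m(\bV)\,\psi_n(X_n^m).
\end{equation}
The realizations and their genealogies are drawn once, independently for each
$m$, and do not depend on $\bV$. Thus $\hat\Phi$ is a polynomial map with
$D\hat\Phi(\bU)=\hat J$.

\begin{thm}\label{thm:finite}
Assume \textup{(H2)} and $|s_k|\le\bar s$. The following hold for every $N$.
\begin{enumerate}
\item[(i)] For $\|\bV\|_\infty\le\delta$ we have $1/3\le W_n(\bV)\le5/3$, and
\[
 \E[W_n(\bV)f(X_n)]=\E_{\bU+\bV}[f(X_n)]
\]
for every bounded $f$. In particular, $\hat\Phi$ and all its derivatives are
unbiased.
\item[(ii)] For $\|\bV\|_\infty\le\delta/2$ and $j\ge2$, in the multilinear norms
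induced by $\|\cdot\|_\infty$,
\[
 \|D^j\hat\Phi(\bU+\bV)\|\le j!\,(2/\delta)^j,\qquad
 \|D^2\hat\Phi(\bU+\bV)\|\le\delta^{-2}.
\]
The same bounds hold for $\Phi$. Each component of the $j$th derivative of
$\hat\Phi$, taken in directions of unit maximum norm, has variance at most
$(j!)^2(2/\delta)^{2j}/M$.
\item[(iii)] Constructing all $N$ weights of a realization takes
$\mathcal O(TNd)$ density evaluations in expectation, with an absolute implied
constant.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Fix a surjection $\tau_t:S_{t-1}\to S_t$. Let $i_j=1$ if $j\in S_{t-1}$ and
$\tau_t(j)=j$, and $i_j=0$ otherwise. The members of $B_j$ can be named in
$|B_j|!$ orders, so the probability of producing $\tau_t$ from $S_t$ is
\[
 \prod_{j\in S_t}\bigg(\frac{x^{i_j}(Lx)^{|B_j|}}{z_t}\,|B_j|!
 \prod_{k\in B_j}\frac{a_{jk}}L\bigg)
 =\bar g_{\tau_t}\frac{z_{t-1}^{|S_{t-1}|}}{z_t^{|S_t|}}.
\]
Here we used $\sum_j(i_j+|B_j|)=|S_{t-1}|$. The product over $t$ telescopes, so
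$\bm\tau$ has probability $\bar g_{\bm\tau}z_0^{|S_0|}/z_T$. By
\eqref{eq:gbar}, genealogies of probability zero have $g_{\bm\tau}=0$. Given the
trajectory, the mean of $R_n$ is therefore the sum of the terms in
\eqref{eq:expansion} with $|S_0|\ge2$. Lemma~\ref{lem:expansion} gives the stated
identity. It is an identity between polynomials in $\bV$, so it may be
differentiated.

By \eqref{eq:gbar}, $|G^t|\le e^L(I+A)$ entrywise. Hence
$|w_n(T)|\le K^T\bar s\delta=1/4$. Also $|R_n|\le z_T\le1/3$, and the bounds on
$W_n$ follow.

(ii) Only $R_n$ contributes to derivatives of order $j\ge2$. It has the form
$c\prod_{k\in S_0}(V_k/\delta)$ with $|c|\le1/3$. Writing $\nu=|S_0|$, its $j$th
derivative on the smaller box has norm at most
\[
 \frac13\,j!\binom\nu j2^{-\nu}\Big(\frac2\delta\Big)^j .
\]
Now use $\binom\nu j2^{-\nu}\le1$ and $\binom\nu22^{-\nu}\le3/8$. Taking
expectations gives the bounds for $\Phi$, and independence of the realizations
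gives the variance bound.

(iii) If aborts are ignored, the numbers of draws and self-namings in successive
generations form a branching process with offspring number $i+\ell\ge1$. Its
final size $\bar\nu$ bounds every $|S_t|$. The offspring generating function at
step $t$ is $c\mapsto\phi(cz_{t-1})/z_t$. Composing these functions and using
\eqref{eq:iter}, we find
\[
 \E[3^{\bar\nu}]=\phi^{\circ T}(3z_0)/z_T\le12 .
\]
A factor of \eqref{eq:g} with $B_j=\emptyset$ equals one unless $a_{jk}>0$ for
some $k\in S$, so at most $d\bar\nu$ such factors need to be evaluated. The other
factors need $\sum_{j:B_j\ne\emptyset}2^{|B_j|}\le2^{\bar\nu}$ modified
densities. Thus one genealogy costs $\mathcal O(T(d\bar\nu+2^{\bar\nu}))$
evaluations, with mean $\mathcal O(Td)$. The linear part was counted above.
\end{proof}

\begin{rem}[Consistency of lifting and restriction]
The weights have mean one, but are not normalised within a sample. If exact
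consistency is wanted, we may use
\[
 U_n+V_n+\frac1M\sum_mW_n^m(\bV)\big(u_n^m(T)-u_n^m(0)\big).
\]
By Theorem~\ref{thm:finite}(i) this is also unbiased, and it is the identity map
when $T=0$.
\end{rem}

\begin{rem}[Continuation]
In Theorem~\ref{thm:finite}(i), the factors $1+V_ks_k$ may be replaced by any
likelihood ratios of the individual initial laws that lie within $z_0$ of one.
The continuation parameter for fronts in \cite{AHS} enters only through the
truncated normal law of $q_k$. Hence one batch of realizations also gives a
smooth unbiased time-stepper on a parameter interval whose length is independent
of $N$.
\end{rem}

\section{Convergence properties of the method}\label{sec:conv}

We keep the hypotheses of Theorem~\ref{thm:finite}. For a failure probability
$\zeta\in(0,1)$, put
\[
 \eps_M=\sqrt{2\log(4N^2/\zeta)/M}.
\]
Consider $M$ independent copies of a variable with values in an interval of
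length $2c$. By Hoeffding's inequality, their average differs from its mean by
more than $c\eps_M$ with probability at most $\zeta/(2N^2)$.

\subsection{Convergence of the Jacobian}

Krylov directions depend on the sample, so we need a bound which holds for all
directions at once.

\begin{prop}\label{prop:op}
With probability at least $1-\zeta/2$,
\[
 \|\hat J-D\Phi(\bU)\|_p\le\frac{\eps_M}{4\delta},\qquad p=1,2,\infty.
\]
\end{prop}

\begin{proof}
The contribution of one realization to $\hat J$ is bounded entrywise by the
deterministic matrix $\bar J=\bar se^{LT}(I+A)^T$. A union bound gives
$|\hat J-D\Phi(\bU)|\le\eps_M\bar J$ entrywise, with the stated probability. The
row and column sums of $\bar J$ are at most $\bar sK^T=1/(4\delta)$. This proves
the cases $p=1$ and $p=\infty$, which imply the case $p=2$.
\end{proof}

\subsection{Convergence of Newton's method}

In this subsection all norms are maximum norms or are induced by them.

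\begin{thm}\label{thm:newton}
Let $\bU_*=\Phi(\bU_*)$ be a coarse steady state, stable or unstable, with
$\|(I-D\Phi(\bU_*))^{-1}\|\le H$ for some $H\ge1$. Put $r_0=\delta^2/(12H)$.
Construct $\hat\Phi$ from one batch of realizations lifted at $\bU$, where
\[
 \|\bU-\bU_*\|\le r_0,\qquad M\ge1152\,H^4\delta^{-4}\log(4N^2/\zeta).
\]
With probability at least $1-\zeta$, the map $\hat\Phi$ has exactly one fixed
point $\hat\bU$ within distance $3r_0$ of $\bU_*$, and
\[
 \|\hat\bU-\bU_*\|\le2H\eps_M .
\]
On the same event, Newton's method for $\hat F=\mathrm{Id}-\hat\Phi$, started at
$\bU$, converges to $\hat\bU$. Its errors satisfy $e_0\le2r_0$ and
$e_{i+1}\le e_i^2/(12r_0)$.
\end{thm}

\begin{proof}
The condition on $M$ says that $2H\eps_M\le r_0$. The summands in \eqref{eq:W}
lie in $[0,2]$, so $\|\hat F(\bU_*)\|\le\eps_M$ with probability at least
$1-\zeta/2$. We work on the intersection of this event with that of
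Proposition~\ref{prop:op}.

Let $F_*=I-D\Phi(\bU_*)$, and let $\mathcal B$ be the closed ball of radius
$3r_0$ about $\bU_*$. It lies within $4r_0\le\delta/2$ of $\bU$. For
$\bU'\in\mathcal B$, Theorem~\ref{thm:finite}(ii) gives
\begin{align*}
 \|D\hat F(\bU')-F_*\|
 &\le\|D\hat\Phi(\bU')-\hat J\|+\|\hat J-D\Phi(\bU)\|
      +\|D\Phi(\bU)-D\Phi(\bU_*)\|\\
 &\le\frac{4r_0}{\delta^2}+\frac{\eps_M}{4\delta}+\frac{r_0}{\delta^2}
  \le\frac{6r_0}{\delta^2}=\frac1{2H}.
\end{align*}
Thus $\bU'\mapsto\bU'-F_*^{-1}\hat F(\bU')$ has Lipschitz constant at most $1/2$
on $\mathcal B$. It moves $\bU_*$ by at most $H\eps_M\le r_0/2$, so it maps
$\mathcal B$ into itself. The contraction principle gives existence, uniqueness
and the bound on $\|\hat\bU-\bU_*\|$.

The same estimate shows that $\|D\hat F^{-1}\|\le2H$ on $\mathcal B$. By Taylor's
theorem, a Newton step from a point of $\mathcal B$ satisfies
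$e_{i+1}\le He_i^2/\delta^2=e_i^2/(12r_0)$. Since $e_0\le2r_0$, the errors
decrease at least by a factor $6$ at each step. All iterates stay within $2r_0$
of $\hat\bU$, and hence in $\mathcal B$.
\end{proof}

\begin{rem}[Coarse stability]
Suppose that the bound $\bar s$ also holds at $\hat\bU$, and compute $\hat J$
there from a second batch. With probability at least $1-3\zeta/2$, it lies within
$\eps_M/(4\delta)+2H\eps_M/\delta^2$ of $D\Phi(\bU_*)$. Assume that this distance
is less than $1/\max_{|z|=1}\|(zI-D\Phi(\bU_*))^{-1}\|$. Then no eigenvalue
meets the unit circle along the segment joining the two matrices, and $\hat J$
has the correct number of unstable eigenvalues.
\end{rem}

\section{The lock-in model with all-to-all coupling}\label{sec:lockin}

The constants above allow for the worst network and are pessimistic for the case
computed in \cite{AHS}. There, given the parameters, the mean purchase
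$\rho_t=N^{-1}\sum_nu_n(t)$ is a Markov chain. This allows us to replace
\eqref{eq:w} by a scalar recursion.

Write $\nabla f(\rho)=f(\rho)-f(\rho-1/N)$. Let $r_n^t$ be the probability of the
observed choice $u_n(t)$ at mean purchase $\rho_{t-1}-1/N$, divided by its
probability at $\rho_{t-1}$. Define
\begin{equation}\label{eq:Y}
\begin{gathered}
 \Gamma_t=\sum_nu_n(t)(1-r_n^t)\prod_{j<n}r_j^t,\qquad
 Z_0=\frac1N\sum_k\frac{V_ku_k(0)}{U_k},\qquad Z_t=\Gamma_tZ_{t-1},\\
 Y_n=N\,\nabla p_n(\rho_{T-1})\,Z_{T-1}.
\end{gathered}
\end{equation}
Computing $\bm Y$ takes $\mathcal O(NT)$ operations, like the simulation itself.
Each further direction $\bV$ takes $\mathcal O(N)$ operations.

To state the bounds, we introduce the scalar mean-field map
$\Pa(\rho)=N^{-1}\sum_n\E[p_n(\rho)]$, its orbit $m_0=N^{-1}\sum_nU_n$,
$m_t=\Pa(m_{t-1})$, and
\[
 \Lambda=\max\Big\{1,\max_{[0,1]}\Pa'\Big\},\qquad
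 \bar V=\frac1N\sum_kV_k,\qquad
 \bar Y_n=\bar V\,p_n'(m_{T-1})\prod_{t=0}^{T-2}\Pa'(m_t).
\]
The variable $\bar Y_n$ is random only through $(q_n,\lambda_n)$. Its mean
requires only integrals over the parameters of one agent at a time.

\begin{thm}\label{thm:lockin}
For $T\ge1$ we have $\E[\bm Y]=D\Phi(\bU)\bV$. Moreover:
\begin{enumerate}
\item[(i)] If $\beta\ge1$ and $N\ge100\beta^4T^2$, then
\[
 \E\Big\|\frac1M\sum_m\bm Y^m-D\Phi(\bU)\bV\Big\|_2^2
 \le\frac{\beta^2\Lambda^{2(T-1)}}{2M}\,\|\bV\|_{\bU}^2 .
\]
\item[(ii)] If $\bU\in[\eta,1-\eta]^N$ and $\|\bV\|_\infty\le1$, then
$\E[(Y_n-\bar Y_n)^2]\le C/N$ for all $N$ and $n$, where $C$ depends only on
$\beta$, $T$ and $\eta$. The average of $M$ copies of
$\bm Y-\bar{\bm Y}+\E[\bar{\bm Y}]$ is therefore unbiased, with Euclidean
mean-square error at most $C/M$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Unbiasedness.} Condition on the parameters, and let $P$ be the transition
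operator of $\rho_t$. Since $Z_t=0$ when $\rho_t=0$, the values of $\nabla f$ at
zero play no role. We use the identity
\begin{equation}\label{eq:sub}
 f(\rho_t)-f(\rho_t-u_n(t)/N)=u_n(t)\nabla f(\rho_t),
\end{equation}
in which the subtracted term does not depend on $u_n(t)$. At $t=0$ it gives
\[
 \E\Big[f(\rho_0)\sum_kV_ks_k\Big]=\E[NZ_0\nabla f(\rho_0)].
\]
For $t\ge1$, put $\Pi_n=\prod_{j<n}r_j^t$. Then
$1-\prod_jr_j^t=\sum_n(1-r_n^t)\Pi_n$, and the $n$th summand averages to zero
over $u_n(t)$. Hence \eqref{eq:sub} gives
\[
 \nabla Pf(\rho_{t-1})
 =\E\Big[\Big(1-\prod_jr_j^t\Big)f(\rho_t)\,\Big|\,\F_{t-1}\Big]
 =\E[\Gamma_t\nabla f(\rho_t)\mid\F_{t-1}].
\]
Apply the first identity to $f=P^{T-1}p_n$, and then the second one $T-1$ times.
Averaging over the parameters gives $\E[Y_n]=(D\Phi(\bU)\bV)_n$.

\emph{Moments of $\Gamma_t$.} In this step we condition on $\F_{t-1}$ and
evaluate $p_n$ at $\rho_{t-1}$. Let $a=e^{4\beta/N}-1$. From $0\le p_n'\le\beta$
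and $\sigma'(x+y)\le e^{|y|}\sigma'(x)$ we get
\[
 0\le\nabla p_n\le\beta/N,\qquad \nabla p_n\le a\,p_n(1-p_n).
\]
Put $c_n=u_n(t)(1-r_n^t)=u_n(t)\nabla p_n/p_n$. Direct calculation gives
\[
 \E[c_n]=\nabla p_n,\quad \E[c_nr_n^t]\le\nabla p_n,\quad
 \E[c_n^2]\le a\nabla p_n,\quad \E[r_n^t]=1,\quad
 \E[(r_n^t)^2]\le e^{a\nabla p_n}.
\]
We have $\Gamma_t=\sum_nc_n\Pi_n$. For $n<l$, independence gives
$\E[c_n\Pi_nc_l\Pi_l]=\E[\Pi_n^2]\,\E[c_nr_n^t]\,\E[c_l]$. With
$\bar\Gamma_t=\sum_n\nabla p_n\le\beta$, we conclude that
\begin{equation}\label{eq:Gamma}
 \E[\Gamma_t\mid\F_{t-1}]=\bar\Gamma_t,\qquad
 \E[\Gamma_t^2\mid\F_{t-1}]
 \le e^{a\bar\Gamma_t}\big(\bar\Gamma_t^2+a\bar\Gamma_t\big).
\end{equation}

\emph{Proof of (i).} Let $\xi=\max_{[0,1]}|N^{-1}\sum_np_n'-\Pa'|$. It depends
only on the parameters, so it is independent of $Z_0$. If $\rho_{t-1}>0$, then
$\bar\Gamma_t\le\Lambda+\xi\le\Lambda e^\xi$. The second moment in
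\eqref{eq:Gamma} is then at most $\Lambda^2e^{2\xi+a(\beta+1)}$. Also
\[
 \E[Z_0^2]=\bar V^2+\frac1{N^2}\sum_kV_k^2\frac{1-U_k}{U_k}
 \le\Big(\frac14+\frac1N\Big)\frac{\|\bV\|_{\bU}^2}N .
\]
Since $|Y_n|\le\beta|Z_{T-1}|$, it follows that
\begin{equation}\label{eq:Ybound}
 \E\|\bm Y\|_2^2\le\beta^2\Lambda^{2(T-1)}\Big(\frac14+\frac1N\Big)
 e^{a(\beta+1)T}\,\E[e^{2T\xi}]\,\|\bV\|_{\bU}^2 .
\end{equation}
Bound $\xi$ by the deviation at $0$ plus the integral of the absolute value of
its derivative. Since $p_n'\in[0,\beta]$ and $|p_n''|\le2\beta^2$, independence
gives $\E[\xi]\le(\beta/2+2\beta^2)/\sqrt N$. Changing the parameters of one
agent changes $\xi$ by at most $\beta/N$. The bounded-differences inequality
\cite{McD} therefore gives $\E[e^{s\xi}]\le\exp(s\E[\xi]+s^2\beta^2/(8N))$, and
so
\[
 \E[e^{2T\xi}]\le\exp\Big(\frac{T(\beta+4\beta^2)}{\sqrt N}
 +\frac{T^2\beta^2}{2N}\Big)\le e^{0.505}.
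\]
Our assumptions also give $a\le5\beta/N$ and $a(\beta+1)T\le0.1$. As
$0.26\,e^{0.605}<1/2$, the claim follows from \eqref{eq:Ybound}.

\emph{Proof of (ii).} Write $\simeq$ for equality up to an $L^2$ error of at most
$CN^{-1/2}$. We have $\rho_0\simeq m_0$ and $Z_0\simeq\bar V$. By induction,
\[
 \rho_t\simeq\frac1N\sum_np_n(\rho_{t-1})
 \simeq\frac1N\sum_np_n(m_{t-1})\simeq m_t .
\]
The three steps use conditional independence of the choices, the bound
$|p_n'|\le\beta$, and independence of the parameters. By \eqref{eq:Gamma}, the
conditional variance of $\Gamma_t$ is $\mathcal O(1/N)$. With the bound on
$p_n''$ we obtain
\[
 \Gamma_t\simeq\bar\Gamma_t\simeq\frac1N\sum_np_n'(m_{t-1})\simeq\Pa'(m_{t-1}),
 \qquad N\nabla p_n(\rho_{T-1})\simeq p_n'(m_{T-1}).
\]
All factors of $Y_n$ are bounded uniformly in $N$, since $|Z_0|\le1/\eta$ and
$0\le\Gamma_t\le Nae^{4\beta}\le4\beta e^{8\beta}$. We may therefore multiply
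these relations, which gives $Y_n\simeq\bar Y_n$.
\end{proof}

For the uniform perturbation $\bV=\bm1$ we have $\|\bV\|_{\bU}^2\ge4N$.
Proposition~\ref{prop:lower} then gives a mean-square error of order at least
$N^2/M$ for weights attached to realizations, against $C/M$ in
Theorem~\ref{thm:lockin}(ii).

\begin{rem}[Mixed states, locked-in states and fronts]
Taking expectations in (ii) shows that
\[
 \|D\Phi(\bU)-N^{-1}\bm\ell\bm1^{\mathsf T}\|_\infty=\mathcal O(N^{-1/2}),
 \qquad \ell_n=\E[p_n'(m_{T-1})]\prod_{t=0}^{T-2}\Pa'(m_t).
\]
The only possible nonzero eigenvalue of the rank-one matrix is
$\mu=\prod_{t<T}\Pa'(m_t)$. This accounts for the isolated real eigenvalue and
the cluster at the origin observed in \cite{AHS}. Furthermore,
\[
 (I-N^{-1}\bm\ell\bm1^{\mathsf T})^{-1}
 =I+\frac{\bm\ell\bm1^{\mathsf T}}{N(1-\mu)},
\]
and every steady state lies in $[\sigma(-2\beta),\sigma(2\beta)]^N$. For large
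$N$, Theorem~\ref{thm:newton} thus applies with constants independent of $N$ to
every steady state for which $\mu$ is bounded away from $1$.
\end{rem}

\section{Conclusion}\label{sec:concl}

A weight shared by all agents of a realization passes the sampling noise of the
whole population to each coarse variable, which causes the error $N/M$. By
redistributing the likelihood ratio among the agents, we have identified the part
which each coarse variable can discard without bias. For a fixed horizon, the
resulting Jacobian-vector products have mean-square error $\mathcal O(1/M)$ for
every $N$. Under (H2), the same identity gives positive weights for finite
perturbations and a polynomial time-stepper, for which $\mathcal O(\log N)$
realizations suffice.

Some limitations remain. The radius \eqref{eq:delta} is extremely small for large
$L$ or $T$. Theorems~\ref{thm:finite} and~\ref{thm:newton} therefore establish
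the scaling in $N$, and do not give useful sample sizes at the parameter values
of \cite{AHS}. Some growth in $T$ is unavoidable for the weights, since
$\E\|\bm w(T)\|_2^2\ge\|D\Phi(\bU)\bV\|_2^2$. In Theorem~\ref{thm:lockin}(i) the
growth is governed by the slope of the mean-field map, and we do not know a
comparable bound on general networks. Finally, our constants diverge as
$\beta\to\infty$, and the deterministic lock-in model would require a different
construction.

\begin{thebibliography}{99}

\bibitem{Ary} G.~Arya, M.~Schauer, F.~Sch\"afer and C.~Rackauckas,
\emph{Automatic differentiation of programs with discrete randomness},
NeurIPS, 2022; arXiv:2210.08572.

\bibitem{AHS} D.~Avitabile, R.~Hoyle and G.~Samaey,
\emph{Noise reduction in coarse bifurcation analysis of stochastic agent-based
models: an example of consumer lock-in},
SIAM J. Appl. Dyn. Syst., 13 (2014); arXiv:1403.5959.

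\bibitem{Chu} S.~Chung, \emph{Unbiased weight maximization}, arXiv:2307.13270.

\bibitem{Gly} P.~W.~Glynn,
\emph{Likelihood ratio gradient estimation for stochastic systems},
Commun. ACM, 33 (1990), pp.~75--84.

\bibitem{Hoe48} W.~Hoeffding,
\emph{A class of statistics with asymptotically normal distribution},
Ann. Math. Statist., 19 (1948), pp.~293--325.

\bibitem{Hoe63} W.~Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc., 58 (1963), pp.~13--30.

\bibitem{Kar} Y.~Karaca,
\emph{Reverse-mode gradients of particle simulations with discrete random events
and a shared field: beam--beam collisions and an agent-based epidemic},
arXiv:2612.40844.

\bibitem{Kev} I.~G.~Kevrekidis, C.~W.~Gear, J.~M.~Hyman, P.~G.~Kevrekidis,
O.~Runborg and C.~Theodoropoulos,
\emph{Equation-free, coarse-grained multiscale computation: enabling microscopic
simulators to perform system-level analysis},
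Commun. Math. Sci., 1 (2003), pp.~715--762.

\bibitem{LS} Y.~Le~Jan and A.-S.~Sznitman,
\emph{Stochastic cascades and 3-dimensional Navier--Stokes equations},
Probab. Theory Related Fields, 109 (1997), pp.~343--366.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences},
in Surveys in Combinatorics, Cambridge University Press, 1989, pp.~148--188.

\bibitem{Que} A.~Quera-Bofarull et al.,
\emph{Automatic differentiation of agent-based models}, arXiv:2509.03303.

\bibitem{RvH} P.~Rebeschini and R.~van~Handel,
\emph{Can local particle filters beat the curse of dimensionality?},
Ann. Appl. Probab., 25 (2015), pp.~2809--2866.

\bibitem{SYF} A.~Shekhovtsov, V.~Yanush and B.~Flach,
\emph{Path sample-analytic gradient estimators for stochastic binary networks},
NeurIPS, 2020; arXiv:2006.03143.

\bibitem{Van} H.~Vandecasteele, N.~Karris, A.~Cloninger and I.~G.~Kevrekidis,
\emph{Newton--Krylov methods for computing steady states of particle
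timesteppers via optimal transport}, arXiv:2512.24567.

\bibitem{Wil} C.~Willers, U.~Thiele, A.~J.~Archer, D.~J.~B.~Lloyd and O.~Kamps,
\emph{Adaptive stochastic continuation with a modified lifting procedure applied
to complex systems}, arXiv:2002.01705.

\bibitem{WCK} J.~Willert, X.~Chen and C.~T.~Kelley,
\emph{Newton's method for Monte Carlo-based residuals},
SIAM J. Numer. Anal., 53 (2015), pp.~1738--1757.

\end{thebibliography}
\end{document}
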